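# First-Order Melting of a Stack of Membranes at Large-$d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-$d$ free energy of a stack of tensionless membranes is minimized over all distributions of the intrinsic area among the layers. The continuous melting transition found previously for equal layers is pre-empted. For an interlayer energy with up-down symmetry we obtain the free energy in closed form at all temperatures. The stack melts in a first-order transition, at which the membranes cease to be equivalent and some of them crumple. We give the latent heat, and the melting temperature as a function of the interlayer separation $l$. For the one-sided interlayer energy used previously, this temperature is an upper limit for the lamellar phase, and our free energy is exact above the former critical temperature.

*PACS*: 82.65.Dp, 68.35.Rh

## I. Introduction

The vertical melting of a stack of fluid membranes [1] has been studied by mean-field theory [2], by the one-loop renormalization group [3], and by Borelli and Kleinert for a large dimension $d$ of the embedding space [4]. All three approaches gave a continuous transition. The large-$d$ solution assumes that every membrane has the same constant metric. For a single membrane, David and Guitter showed that a homogeneous saddle point can be unstable [5]. To our knowledge, the question has not been examined for a stack.

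In this paper we give each membrane its own area and carry out the resulting minimization, for profiles of arbitrary period. The lamellar phase turns out to end before the critical temperature $T_{\rm c}$ of the equal-layer solution is reached. For the symmetric stack it melts discontinuously at a temperature $T_{\rm m}$ with

$$\frac{1}{T_{\rm m}}=\frac{1}{T_{\rm c}}+1.3663\,\frac{d k_{\rm B}}{8\pi\kappa_0},$$

where $\kappa_0$ is the bending rigidity. We also show that the equal-layer critical point is unstable against lateral modulations of the metric. It therefore cannot be restored by changing the weight of the interlayer energy.

## II. The Model

We consider an infinite stack of membranes at a separation $l$. The $m$th membrane has a displacement ${\bf u}_m({\bf x}_\perp)$ with $d-2$ components, an induced metric $g_{m,ij}=\delta_{ij}+\partial_i{\bf u}_m\cdot\partial_j{\bf u}_m$, and a mean curvature $H_m$. The energy is

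$$E=\sum_m\int{\rm d}^2x_\perp\left[\sqrt{g_m}\left(r_0+\tfrac12\kappa_0H_m^2\right)+\frac{B_0}{2l}\,w_m({\bf u}_m-{\bf u}_{m-1})^2\right],\tag{1}$$

with the weight

$$w_m=p\sqrt{g_m}+(1-p)\sqrt{g_{m-1}},\qquad 0\le p\le1 .\tag{2}$$

The bare tension $r_0$ is adjusted to make the lamellar phase tensionless. Reference [4] writes the energy with $p=1$. The choice $p=\frac12$ makes it invariant under turning the stack upside down. All values of $p$ have the same continuum limit and the same equal-layer saddle points, so the results of Ref. [4] apply to each of them.

With a covariant wavevector cutoff $\Lambda$, we define

$$\mu=\sqrt{\frac{B_0}{\kappa_0l}},\qquad \beta=\frac{8\pi\kappa_0}{dk_{\rm B}T},\qquad \theta=\beta-\ln\frac{\Lambda^2}{\mu}.\tag{3}$$

The length $\mu^{-1/2}$ is the lateral scale at which a membrane begins to feel its neighbors. We keep $l$ finite and take this length to be large compared with the molecular size, neglecting powers of $\mu/\Lambda^2$. The parameter $\theta$ decreases with increasing temperature.

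## III. Large-$d$ analysis

### A. Partition function and the energy

Following Refs. [4,6], we treat the metric as an independent field by adding to the energy density the terms $\frac12\kappa_0\lambda_m^{ij}(\delta_{ij}+\partial_i{\bf u}_m\cdot\partial_j{\bf u}_m-g_{m,ij})$. We take

$$g_{m,ij}=\varrho_m\delta_{ij},\qquad \lambda_m^{ij}=\lambda_m\delta^{ij},\tag{4}$$

where $\varrho_m$ and $\lambda_m$ are arbitrary periodic sequences. Sums and determinants refer to one period of the infinite stack.

We measure $s=q_\perp^2$ and $\lambda_m$ in units of $\mu$, and energies per area in units of $dk_{\rm B}T\mu/8\pi$. Each Fourier component of ${\bf u}$ then has the quadratic form

$$u\cdot Au=\sum_m\left[\alpha_mu_m^2+w_m(u_m-u_{m-1})^2\right],\qquad \alpha_m=\frac{s^2}{\varrho_m}+\lambda_ms .\tag{5}$$

The Gaussian integral contributes $\int{\rm d}s\,\ln\det A$, with the $m$th layer cut off at $s=\varrho_m\Lambda^2/\mu$.

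The term $\ln(s^2/\varrho_m)$, together with the covariant measure, gives a multiple of $\varrho_m$ and only shifts $r_0$. The rest of the integrand behaves as $\sum_m\lambda_m\varrho_m/s+O(s^{-2})$. We may therefore stop all integrals at a common large value $S$ and add the tails $\lambda_m\varrho_m[\beta-\theta+\ln(\varrho_m/S)]$. Including the terms $\beta\lambda_m(1-\varrho_m)$ from the constraint, the effective energy per base area is

$$E_{\rm eff}=\beta\sum_m\lambda_m+\Phi,\tag{6}$$

$$\Phi=\lim_{S\to\infty}\left\{\int_0^S{\rm d}s\left[\ln\det A-\sum_m\ln\frac{s^2}{\varrho_m}\right]+\sum_m\varrho_m\lambda_m\ln\frac{\varrho_m}{S}\right\}-\sum_m\varrho_m(\theta\lambda_m+4).\tag{7}$$

The constant $4$ is the counterterm for the tension, as we verify below. The function $\Phi$ is homogeneous of degree one in the $\varrho_m$.

The energy (6) is concave in the $\lambda_m$ on the convex domain where $A$ is positive for all $s>0$. Since the multipliers are integrated along the imaginary direction, the large-$d$ limit selects the supremum over this domain. The integral over the metric selects the infimum over the $\varrho_m$. The free energy per intrinsic area of a stack with a freely adjustable base area is thus

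$$f(\theta)=\inf_{\varrho}\,\sup_\lambda\ \frac{E_{\rm eff}}{\sum_m\varrho_m}.\tag{8}$$

### B. Stack of equal membranes

Let $\varrho_m=\varrho$. By concavity, the supremum may be taken over equal multipliers $\lambda\ge0$. We use the average over the Brillouin zone

$$\left\langle\ln\left(D+4\sin^2\tfrac\omega2\right)\right\rangle_\omega=2\,{\rm arsinh}\tfrac12\sqrt D .\tag{9}$$

At $\lambda=0$ we have $\int_0^\infty{\rm d}s\,[2\,{\rm arsinh}(s/2)-\ln s^2]=4$, so that $\Phi=0$, as required for a tensionless stack. The slope of $E_{\rm eff}$ at $\lambda=0$ is $\beta-\theta\varrho$ per layer. For $\theta>0$ we thus recover the lamellar saddle point of Ref. [4],

$$\lambda=0,\qquad \varrho^{-1}=\frac\theta\beta=1-\frac{T}{T_{\rm c}},\qquad E_{\rm eff}=0 .\tag{10}$$

Larger values of $\varrho$ are degenerate with it, the excess area being stored in the mode $q_\perp\to0$. An infinitesimal frame tension selects (10).

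The equal-layer critical point lies at $\theta=0$. For arbitrary cutoff the same calculation gives $8\pi\kappa_0/dk_{\rm B}T_{\rm c}={\rm arsinh}(\Lambda^2/2\mu)$. For $\Lambda^2\ll\mu$ this reproduces the critical temperature of the continuum stack in Ref. [4].

### C. Stack with crumpled layers

We shall repeatedly need the integral

$$G(\lambda,b)\equiv\lim_{S\to\infty}\left[\int_0^S{\rm d}s\,\ln\left(1+\frac\lambda s+\frac{b^2}{s^2}\right)-\lambda\ln S\right]=\lambda(1-\ln b)+2b\,\psi\sin\psi,\tag{11}$$

where $\lambda=2b\cos\psi$ and $0\le\psi<\pi$. For $\lambda>2b$ the angle $\psi$ is imaginary. Equation (11) follows from $\int_0^S{\rm d}s\ln(1+z/s)=z[1+\ln(S/z)]+o(1)$ with $z=be^{\pm i\psi}$.

Since $\partial_\lambda G=-\ln b-\psi\cot\psi$, we have

$$\max_\lambda\,[G(\lambda,b)-\theta\lambda]=2b\,c(\theta+\ln b),\tag{12}$$

where the function $c$ is given parametrically by

$$c(\theta)=\cos\psi+\frac{\psi}{\sin\psi},\qquad \theta=-\psi\cot\psi .\tag{13}$$

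It is convex, with $c'=-\cos\psi$, $c(-1)=2$, $c(0)=\pi/2$, and $c\sim\theta$ for large $\theta$. Hence $c<2$ exactly for $-1<\theta<\theta_{\rm m}$, where $\theta_{\rm m}$ belongs to the nonzero root of

$$\cos\psi_{\rm m}+\frac{\psi_{\rm m}}{\sin\psi_{\rm m}}=2:\qquad \psi_{\rm m}=2.1392,\quad \cos\psi_{\rm m}=-0.5383,\quad \theta_{\rm m}=1.3663 .\tag{14}$$

Let us now take a stack in which $\varrho_1$ and $\varrho_2$ alternate. For every $p$, the diagonal elements of $A$ are $\alpha_m+\varrho_1+\varrho_2$. Hadamard's inequality $\det A\le\prod_mA_{mm}$ and the substitution $s\to\varrho_ms$ give

$$\sup_\lambda E_{\rm eff}\le\sum_{m=1,2}\varrho_m\left[2b_m\,c\!\left(\theta-\frac{\beta}{\varrho_m}+\ln b_m\right)-4\right],\qquad b_m^2=\frac{\varrho_1+\varrho_2}{\varrho_m}.\tag{15}$$

We let $\varrho_1\to\infty$ at fixed $\varrho_2$. Then $b_1\to1$, while the second term is only of order $\sqrt{\varrho_1}\ln\varrho_1$. It follows that

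$$f(\theta)\le2c(\theta)-4\qquad\text{for all }p\text{ and }\theta .\tag{16}$$

For $0<\theta<\theta_{\rm m}$ the right-hand side is negative. The lamellar phase is then not the equilibrium state, although the temperature is below $T_{\rm c}$.

For $\theta\le0$ the bound (16) cannot be improved. In this range the maximum of $G(\lambda,1)-\theta\lambda$ lies at some $\lambda\ge0$. We give all $\lambda_m$ this value, so that $\alpha_m>0$.

For $p=1$ we eliminate the $u_m$ one after another from the top. The layers above $m$ add a nonnegative stiffness to the $m$th layer, so its pivot is at least $\alpha_m+\varrho_m$. Thus

$$\ln\det A\ge\sum_m\ln(\alpha_m+\varrho_m).\tag{17}$$

For $p=0$ we eliminate from the bottom. Since $A$ is linear in $p$ and $\ln\det A$ is concave, (17) holds for all $p$. Inserting it into (6) and (7) gives $E_{\rm eff}\ge(2c-4)\sum_m\varrho_m$ for any profile. Therefore

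$$f(\theta)=2c(\theta)-4\qquad\text{for all }p\text{ and }\theta\le0 .\tag{18}$$

### D. Stack with arbitrary layers

For the symmetric stack, $p=\frac12$, we now determine $f$ in the remaining range $\theta>0$. We first reduce an arbitrary profile to a sum of two-layer problems. This is a Gaussian version of the chessboard estimate of statistical mechanics [7].

We assign to each bond two multipliers, one for each of its layers. We take $\lambda_m$ to be the mean of the two values assigned to the $m$th layer. The form (5) then becomes a sum over bonds of

$$Q(u,u')=w(u-u')^2+\tfrac12\alpha u^2+\tfrac12\alpha'u'^2,\tag{19}$$

where $\alpha$ and $\alpha'$ are formed with the multipliers of that bond.

For positive definite $Q$, consider the integral operator with kernel $e^{-Q/2}$. Opposite rescalings of $u$ and $u'$ preserve its norm and bring it to the symmetric form $\exp[-\frac12K(u^2+u'^2)+wuu']$, with $K^2=(w+\alpha/2)(w+\alpha'/2)$. The leading eigenfunction is $\exp(-\frac12\sqrt{K^2-w^2}\,u^2)$, and the squared norm is $2\pi/(K+\sqrt{K^2-w^2})$.

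The Gaussian integral over a long chain is a matrix element of the product of these operators. Up to a boundary factor, it is bounded by the product of their norms. Hence

$$\ln\det A\ge\sum_m\ln\frac{\sqrt{X_m}+\sqrt{X_m+4w_m^2}}{2},\qquad X=\alpha\alpha'+2w(\alpha+\alpha').\tag{20}$$

For an alternating stack, an operator alternates with its adjoint and (20) is an equality. The other terms of (7) are linear in the $\lambda_m$, and they split in the same way.

On each bond we give the multiplier $-\lambda$ to the layer with the larger area and $+\lambda$ to the other one. Then $\sum_m\lambda_m=0$, and the homogeneity of $\Phi$ yields

$$E_{\rm eff}\ge\frac12\sum_mw_m\,\Phi_2(\delta_m,\lambda),\qquad \delta_m=\frac{|\varrho_m-\varrho_{m-1}|}{\varrho_m+\varrho_{m-1}} .\tag{21}$$

Here $\Phi_2(\delta,\lambda)$ is the value of (7) for the alternating stack with $\varrho_{1,2}=1\pm\delta$ and $\lambda_{1,2}=\mp\lambda$. The value of $\lambda$ may differ from bond to bond.

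Let us evaluate $\Phi_2$. With $v=\sqrt{1-\delta^2}$ we find

$$X=\frac{s^2}{v^2}\left(s^2-2\delta\lambda s+b^2\right),\qquad b^2=4-v^2\lambda^2 ,\tag{22}$$

so that $Q$ is positive definite for $0\le\lambda<2$. Separating $\ln X$ from the determinant and using (11), we obtain

$$\Phi_2=G(-2\delta\lambda,b)+2\delta\lambda\,(\theta-\ln2-\eta)-8+R,\tag{23}$$

with

$$R=2\int_0^\infty{\rm d}s\,\ln\frac{1+\sqrt{1+4/X}}{2},\tag{24}$$

$$\eta=\frac{\varrho_1\ln\varrho_1-\varrho_2\ln\varrho_2}{2\delta}-\ln2=\frac12\int_0^1{\rm d}x\,\ln\frac{1-\delta^2x^2}{1-x^2}.\tag{25}$$

At $\delta=\lambda=0$ we know that $\Phi_2=0$, and $G(0,2)=2\pi$. Thus $R=8-2\pi$ at this point. For $\lambda\ge0$, the substitution $s=vs'$ gives $X\le s'^2(s'^2+4)$. Since the integrand of (24) decreases with $X$,

$$R\ge(8-2\pi)\,v .\tag{26}$$

We now choose the multiplier. Let $\theta_0=\min(\theta,\theta_{\rm m})$, let $\psi_0$ be the corresponding angle in (13), and set

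$$\lambda=2a\delta,\qquad a=-\cos\psi_0,\qquad 0\le a<0.539 .\tag{27}$$

With $C=\sqrt{1-a^2\delta^2}$, Eq. (23) reads

$$\frac{\Phi_2}{4}=a\delta^2\left[\theta-1-\eta+\tfrac12\ln(1-a^2\delta^2v^2)\right]+C\left[\frac\pi2+\arctan\frac{a\delta^2}{C}\right]-2+\frac R4 .\tag{28}$$

Because $C$ is concave in $\delta^2$, and because $(\arctan z)/z$ decreases with $z$, we have

$$C\ge v^2+\delta^2\sin\psi_0,\qquad C\arctan\frac{a\delta^2}{C}\ge\delta^2\left(\psi_0-\frac\pi2\right)\sin\psi_0 .\tag{29}$$

We insert (26) and (29) into (28). Using $c(\theta_0)=a(\theta_0-1)+\psi_0\sin\psi_0$ and $v-v^2=\delta^2v/(1+v)$, we arrive at

$$\Phi_2\ge4\delta^2\left[c(\theta_0)-2+a(\theta-\theta_0)+M\right],\tag{30}$$

$$M=\left(2-\frac\pi2\right)\frac{v}{1+v}-a\eta+\frac a2\ln(1-a^2\delta^2v^2).\tag{31}$$

It remains to show that $M>0$ for $v>0$. As $M$ decreases with $a$, we may put $a=0.539$. Since $\delta^2v^2\le\frac14$, the last term is then at least $-0.085\,\delta^2v^2$. We distinguish two ranges.

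For $v\ge0.7$, the first term of $M$ exceeds $0.176$. Equation (25) gives $\eta\le1-\ln2-\delta^2/6$. The two negative terms together are therefore smaller in magnitude than $a(1-\ln2)<0.166$.

For $v\le0.7$, the first term exceeds $0.252\,v$. The logarithm in (25) equals $\ln(1+z^2)$ with $z=vx/\sqrt{1-x^2}$. The inequality $\ln(1+z^2)\le0.805\,z$ then gives $\eta\le0.4025\,v$. Since $\delta^2v<0.385$, the negative terms amount to less than $(0.217+0.033)\,v=0.250\,v$.

Thus $M>0$ in both ranges. Since $c(\theta_0)\le2$, Eq. (30) implies $\Phi_2\ge4[c(\theta_0)-2]$. We insert this into (21) and use $\sum_mw_m=\sum_m\varrho_m$, which gives $f\ge2c(\theta_0)-4$.

This lower bound is reached by the lamellar state (10) for $\theta\ge\theta_{\rm m}$. It coincides with the upper bound (16) for $\theta\le\theta_{\rm m}$. Together with (18), we obtain the free energy of the symmetric stack at all temperatures:

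$$f(\theta)=\begin{cases}0, & \theta\ge\theta_{\rm m},\\[3pt] 2\cos\psi+\dfrac{2\psi}{\sin\psi}-4, & \theta=-\psi\cot\psi\le\theta_{\rm m}.\end{cases}\tag{32}$$

Equation (30) also identifies the minimizing states. For $\theta>\theta_{\rm m}$, every unequal profile has a strictly positive energy. For $0\le\theta<\theta_{\rm m}$, the infimum is approached only when $\delta_m\to1$ on the bonds that carry the area.

### E. Stability of the lamellar phase

Let us locate the point at which the lamellar phase becomes linearly unstable against alternation of the layers. For general $p$, the determinant per period is obtained from (20) by replacing $w_m^2$ with $w_1w_2=1-(2p-1)^2\delta^2$. Its expansion around $X=s^2(s^2+4)$ involves the integrals

$$\int_0^\infty\frac{s\,{\rm d}s}{(s^2+2)\sqrt{s^2+4}}=\frac{\ln(1+\sqrt2)}{\sqrt2}\equiv j,\qquad\int_0^\infty\frac{{\rm d}s}{(s^2+2)\sqrt{s^2+4}}=\frac\pi8,$$

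$$\int_0^\infty{\rm d}s\left[1-\frac{s\sqrt{s^2+4}}{s^2+2}\right]=2(1-j).$$

To second order, we find

$$\Phi_2=-2(1-j)\left[1+(2p-1)^2\right]\delta^2+2\left(\theta-1+\frac\pi4\right)\delta\lambda-j\lambda^2 .\tag{33}$$

A uniform part of the multipliers would contribute only at order $\delta^4$. After maximizing in $\lambda$, we see that the lamellar phase is unstable for $0<\theta<\theta_{\rm s}$, with

$$\theta_{\rm s}=1-\frac\pi4+\sqrt{2j(1-j)\left[1+(2p-1)^2\right]} .\tag{34}$$

This equals $0.900$ for $p=\frac12$ and $1.184$ for $p=1$. In both cases $0<\theta_{\rm s}<\theta_{\rm m}$, so the lamellar phase is not even metastable near $T_{\rm c}$.

We next consider lateral modulations of the type studied in Ref. [5], taken to be the same in all layers. Then $w_m=\sqrt g$, and the result does not depend on the choice of weight.

We use conformal coordinates $\sigma$, with $g_{ij}=e^{2\phi}\delta_{ij}$ and ${\bf x}_\perp=\varrho^{-1/2}(\sigma+\chi)$, where $\varrho=\beta/\theta$ and $\chi$ is an in-plane displacement. With $\Delta=e^{-2\phi}\partial^2$, the energy per layer is, apart from the tension counterterm,

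$$\frac12\int{\rm d}^2\sigma\left\{\theta e^{-2\phi}(\partial^2\chi)^2+\lambda^{ij}\left[\theta\,\partial_i(\sigma+\chi)\cdot\partial_j(\sigma+\chi)-\beta e^{2\phi}\delta_{ij}\right]\right\}$$
$$+\,4\pi\left\langle{\rm Tr}\ln\left(\Delta^2-e^{-2\phi}\partial_i\lambda^{ij}\partial_j+4\sin^2\tfrac\omega2\right)\right\rangle_\omega .\tag{35}$$

The trace is cut off by a smooth function of $\Delta/\Lambda^2$.

We take the wavevector ${\bf k}$ of the perturbation along the first axis. To first order in $\phi$, the kernel of an operator $h(-\Delta)$ changes between the wavevectors ${\bf q}$ and ${\bf q}'={\bf q}-{\bf k}$ by

$$-2\phi_{\bf k}\int_0^1{\rm d}x\,\frac{{\rm d}[s\,h(s)]}{{\rm d}s}\bigg|_{s=xq^2+(1-x)q'^2}.\tag{36}$$

For $h=1/(s+z)$ the kernel is $(-\partial^2+ze^{2\phi})^{-1}$, and (36) is the resolvent identity. The general case follows by superposition.

After a shift of ${\bf q}$ to ${\bf P}$, the argument in (36) becomes $P^2+t$, with $t=x(1-x)k^2$. The product $q_iq_j'$ may then be replaced with $\frac12P^2\delta_{ij}-t\,\hat k_i\hat k_j$. We denote the average over $x$ by a bar, and write $\nu(s)=(s^2+4)^{-1/2}$.

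At order zero in $\lambda^{ij}$, the trace in (35) equals $8\pi\,{\rm Tr}\,{\rm arsinh}(-\Delta/2)$. Its derivative with respect to $\phi$ is $-16\pi e^{2\phi}$ times the diagonal kernel of $h=s\nu(s)$. The constant part of this kernel is cancelled by the counterterm, and its variation is $\phi\,\overline{t^2\nu(t)}/2\pi$. This leaves an energy density $\frac12\gamma\phi^2$, with

$$\gamma=-8\,\overline{t^2\nu(t)} .\tag{37}$$

The negative sign resembles that of the vacuum energy of free relativistic fields on a deformed surface [8].

At first order in $\lambda^{ij}$, we need the kernel of $h=\nu(s)/s$ with two derivatives at coinciding points. By (36), its contribution to the energy density is

$$\frac12\lambda^{ij}\left[(\beta-\theta)e^{2\phi}\delta_{ij}-2\phi\left(\delta_{ij}\,\overline{{\rm arsinh}(t/2)}+2\hat k_i\hat k_j\,\overline{t\nu(t)}\right)\right].$$

Combined with the first line of (35), this gives the coupling $-\phi(J_1\lambda^{11}+J_2\lambda^{22})$, where

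$$J_2=\theta+\overline{{\rm arsinh}(t/2)},\qquad J_1=J_2+2\,\overline{t\nu(t)} .\tag{38}$$

The component $\lambda^{12}$ decouples by reflection symmetry. The second order is $-\frac12\sum_{a,b}\lambda^{aa}\Pi_{ab}\lambda^{bb}$, with

$$\Pi_{ab}=\frac1\pi\int{\rm d}^2q\;q_aq_a'\,q_bq_b'\left\langle\frac{1}{(q^4+4\sin^2\frac\omega2)(q'^4+4\sin^2\frac\omega2)}\right\rangle_\omega .\tag{39}$$

Eliminating $\chi$ adds $-\theta(\lambda^{11})^2/2k^2$. The stiffness of $\phi$ is therefore

$${\cal H}(k)=\gamma+\max_{y_1,y_2}\left[2J\cdot y-y\cdot\Pi y-\frac{\theta y_1^2}{k^2}\right].\tag{40}$$

To bound it from below, we put $y_1=0$ and use $|\gamma|\le8\bar t=\frac43k^2$ and $J_2\ge\theta$. Dropping the terms $4\sin^2\frac\omega2$ in (39) gives $\Pi_{22}\le3/(4k^2)$. Hence

$${\cal H}(k)\ge\tfrac43k^2(\theta^2-1).\tag{41}$$

Since $\theta_{\rm m}>1$, the lamellar phase in (32) is stable against these modulations at every wavelength, up to the melting point.

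At $\theta=0$ and small $k$, on the other hand, we have $\gamma\simeq-2k^4/15$, $J_1\simeq k^2/4$ and $J_2\simeq k^2/12$. The average in (39) behaves as $1/(4q^6)$ for $k\ll q\ll1$. With $L=\ln(1/k^2)$, this gives $\Pi_{11}\simeq\Pi_{22}\simeq3L/32$ and $\Pi_{12}\simeq L/32$, up to bounded terms. Thus

$${\cal H}(k)=-\frac{2k^4}{15}\left[1-\frac5L+O(L^{-2})\right],\tag{42}$$

which is negative at long wavelengths. By continuity at fixed $k$, the instability persists for small $\theta>0$. The critical point of Ref. [4] is thus unstable even if the layers are forced to be equal.

### F. Properties of the phases

We now restore the units and introduce $K_0=\kappa_0/l$. By (3) and (32), the symmetric stack melts at

$$k_{\rm B}T_{\rm m}=\frac{8\pi\kappa_0}{d}\left[\ln\left(\Lambda^2l\sqrt{\frac{K_0}{B_0}}\right)+\theta_{\rm m}\right]^{-1}.\tag{43}$$

In terms of the persistence length $\xi_{\rm p}=\Lambda^{-1}e^{\beta/2}$ [9], this condition reads $\mu\xi_{\rm p}^2=e^{\theta_{\rm m}}=3.92$. The equal-layer solution gives $\mu\xi_{\rm p}^2=1$. At fixed temperature, $\kappa_0$ and $l$, the lamellar phase therefore needs a modulus $B_0$ that is $15.4$ times larger than that solution predicts.

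At $T_{\rm m}$, the ratio of base area to intrinsic area jumps from $\theta_{\rm m}dk_{\rm B}T_{\rm m}/8\pi\kappa_0$ to zero. The slope of $f$ jumps by $2|\cos\psi_{\rm m}|$. Since $T\,\partial\theta/\partial T=-\beta$ at fixed bare parameters, the latent heat per unit of membrane area is

$$T_{\rm m}\Delta S=2|\cos\psi_{\rm m}|\,\kappa_0\mu=1.077\sqrt{B_0K_0}.\tag{44}$$

In the molten phase, almost all of the area belongs to membranes whose two neighbors have a much smaller area. The alternating stack is one such arrangement. On the length scale of the wrinkles of a crumpled membrane, its neighbors are rigid and act as a harmonic well. In terms of the intrinsic wavevector, its fluctuations are

$$\langle|u_{\bf q}|^2\rangle\propto\frac{1}{q^4+2\mu\cos\psi\,q^2+\mu^2}.\tag{45}$$

This has the form of the Teubner-Strey spectrum of microemulsions [10]. The correlations oscillate with wavenumber $\sqrt\mu\,\sin(\psi/2)$ and decay over the length $[\sqrt\mu\,\cos(\psi/2)]^{-1}$. At melting this length is finite, and equals $2.08\,\mu^{-1/2}$.

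The peak of (45) moves to $q=0$ precisely at $T_{\rm c}$, and the oscillations cease at $\theta=-1$. The free energy is analytic at both points. The former critical line thus survives as a Lifshitz line inside the molten phase.

Reference [4] fixes the base area and lets the intrinsic area adjust at the given $r_0$. In that ensemble, (16) shows for every $p$ that the energy per base area is unbounded below for $-1<\theta<\theta_{\rm m}$. Neither of the two equal-layer phases is an equilibrium state in this interval, which contains $T_{\rm c}$.

## IV. Conclusions

We have shown that the continuous vertical melting of a stack of membranes at large $d$ results from assuming equal, homogeneous layers. When the layers may differ, the symmetric stack has the free energy (32). It melts in a first-order transition at the temperature (43), with the latent heat (44).

For the other weights, including $p=1$, we have determined the free energy for $T\ge T_{\rm c}$ and shown that the lamellar phase cannot be the equilibrium state above $T_{\rm m}$. We have not found their exact melting points.

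Our global minimization covers isotropic metrics that are constant within each layer. Lateral modulations were treated only to second order, and only when common to all layers. A wider class of metrics can only lower the free energy. It might therefore lower the melting temperature further, but it cannot restore the critical point at $T_{\rm c}$. Corrections in $1/d$ and self-avoidance remain to be studied.
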